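# A short proof of the Eaton–Livesey bounds on Loewy lengths of 2-blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eaton and Livesey bounded the Loewy length of a 2-block in terms of its abelian defect group. We give a shorter proof. One elementary inequality for finite-dimensional algebras replaces both their analysis of normal subgroups of index 2 and the structure theory of central products on which their proof depends.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. All groups are finite. We write $J(A)$ for the radical of a finite-dimensional $k$-algebra $A$, and $\mathrm{LL}(A)$ for its Loewy length.

**Theorem** (Eaton–Livesey [EL, Theorem 4.1]). *Let $p=2$, and let $B$ be a block of $kG$ with defect group*
$$D\cong C_{2^{a_1}}\times\cdots\times C_{2^{a_r}}\times (C_2)^s,\qquad a_i>1,\quad |D|=2^d.$$
*Then*
$$d<\mathrm{LL}(B)\le 2^{a_1}+\cdots+2^{a_r}+2s-r+1 .$$
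*If $s=1$, then $\mathrm{LL}(B)\le 2^{a_1}+\cdots+2^{a_r}+2-r$.*

**Previous work.** Landrock and Michler [LM2] proved $\mathrm{LL}(B)\le\max\{2d+1,2^d\}$ for principal blocks. The lower bound was suggested in [KKS]. Zhang and Zhou [ZZ] recently showed that $B$ is inertial when $s=0$, which gives that case. The only proof of the full theorem that I know of is the one in [EL]. It has three parts:

1. It treats normal subgroups of index $p$ by decomposing $D$ into invariant homocyclic pieces, determining $J(B)$, and counting factors in products.
2. It reduces to a central product of quasisimple groups.
3. It appeals to the *proof* of [EKKS, Theorem 8.3] to replace the block of that central product by a tensor product of blocks of three special kinds.

**What is new.** We work with the *excess* $\varepsilon(B)=\mathrm{LL}(B)-\mathrm{LL}(kD)$. The new tool is Lemma 1, which implies that the excess cannot increase on passing to a central quotient. A central product is a central quotient of a direct product, so part 3 disappears. At the level of block algebras, an extension of index $p$ is also a central quotient of a tensor product, so the same lemma gives the upper bound of part 1. Part 2 takes a single minimal choice.

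The proof still depends on the classification of finite simple groups. It uses the list in [EKKS, Theorem 6.1] only through its statement, and for one quasisimple group at a time. No result of [EL] is assumed.

We also settle a case passed over in the arXiv version of [EL]. If $D=C_4\times C_2^2$ meets a normal subgroup of index 2 in $C_2^3$, the induction there gives $\mathrm{LL}(B)\le 7+2$, whereas the theorem claims $8$. Step 4 of Section 5 deals with this.

## 2. Notation and quoted results

Put $\ell(A)=\mathrm{LL}(A)-1$. Since $J(A\otimes A')=J(A)\otimes A'+A\otimes J(A')$, the function $\ell$ is additive on tensor products. For an abelian $p$-group $P=\prod C_{q_i}$ we have
$$kP=k[t_1,\dots,t_n]/(t_1^{q_1},\dots,t_n^{q_n}),\qquad \ell(P):=\ell(kP)=\sum(q_i-1).$$
Let $s(P)$ be the number of $i$ with $q_i=p$. Write $d(B)$ for the defect of $B$ and $1_B$ for its block idempotent. Then $\varepsilon(B)=\ell(B)-\ell(D)$, and the theorem says
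$$\ell(B)\ge d(B),\qquad \varepsilon(B)\le s(D),\qquad \varepsilon(B)\le 0\ \text{ if } s(D)=1. \tag{$*$}$$

From now on $B$ is a block of $kG$ with abelian defect group $D$. We use the following textbook facts (see [Li]).

**(B1)** Suppose $B$ covers a block $b$ of $N\trianglelefteq G$. Then $B$ is Morita equivalent to a block of the stabiliser of $b$ which covers $b$ and shares a defect group with $B$ (Fong–Reynolds). If $b$ is $G$-stable, then $D\cap N$ is a defect group of $b$.

**(B2)** Let $X\le Z(G)$ and $Y=O_p(X)$. The blocks of $k[G/X]$ are the nonzero images of blocks of $kG$. If the image of $B$ is nonzero, it is isomorphic to $B/J(kY)B$ and has defect group $DX/X\cong D/Y$.

**(B3)** The idempotent $1_B$ is supported on $p'$-elements, and every $B$-module is relatively $D$-projective. If $D\le Z(G)$, then $B$ is nilpotent and $Z(B)=kD1_B\cong kD$.

**(B4)** Fix a maximal Brauer pair $(D,e_D)$, with subpairs $(P,e_P)$ for $P\le D$, and put $T=N_G(D,e_D)$. Each block $kC_G(P)e_P$ has defect group $D$. If $T$ normalises $P$, then $N_G(P,e_P)=C_G(P)T$. The group $T/C_G(D)$ has order prime to $p$, so
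$$D=Q\times R,\qquad Q=[D,T]=[Q,T],\qquad R=C_D(T).$$
We write $Q(B)$ for $Q$. It is determined by $B$ up to conjugacy.

We also use two general theorems, both of which are inputs to [EL] as well.

**(W)** (Watanabe [Wa, Theorem 2(ii)].) The map $z\mapsto \mathrm{Br}_R(z)e_R$ is an algebra isomorphism $Z(B)\to Z(kC_G(R)e_R)$.

**(KP)** (Külshammer–Puig [KP]; see [EKKS, Proposition 2.2].) Suppose $B$ covers a $G$-stable nilpotent block of $N\trianglelefteq G$. Then $B$ is Morita equivalent to a block, with defect group isomorphic to $D$, of a group $G^*$ that is a central $p'$-extension of an extension of $G/N$ by a normal $p$-subgroup. In particular, $|G^*:Z(G^*)O_p(G^*)|\le |G:N|$.

Following [KK] and [EL], we use (W) to define an algebra homomorphism
$$\iota:kR\to Z(B),\qquad \mathrm{Br}_R(\iota(x))e_R=xe_R\quad(x\in R).$$

## 3. Comparing Loewy lengths

In this section $p$ is any prime.

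**Lemma 1.** *Let $A\neq0$ be a finite-dimensional algebra, $R$ an abelian $p$-group, and $kR\to Z(A)$ an algebra homomorphism. Suppose $Y\le R$ and $A$ is free as a $kY$-module. Then $\bar A=A/J(kY)A$ satisfies*
$$\ell(\bar A)-\ell(R/Y)\le \ell(A)-\ell(R).$$

*Proof.* Let $\sigma=\sum_{y\in Y}y$. On a free $kY$-module $M$, multiplication by $\sigma$ has kernel $J(kY)M$. Taking $M=A$ and $M=kR$ gives
$$\sigma J(A)^{\ell(\bar A)}\ne0,\qquad \sigma J(kR)^{\ell(R/Y)+1}=0 .$$
Write $kR$ as a truncated polynomial ring, and suppose a monomial $\prod t_i^{n_i}$ of degree $j$ occurs in $\sigma$. The complementary monomial $\prod t_i^{q_i-1-n_i}$ has degree $\ell(R)-j$ and does not annihilate $\sigma$. Hence $j\ge c:=\ell(R)-\ell(R/Y)$, and so $\sigma\in J(kR)^c$. Central nilpotent elements of $A$ lie in $J(A)$, so $J(A)^{c+\ell(\bar A)}\ne0$. ∎

**Proposition 2.**

(a) *If the image $\bar B$ of $B$ in $k[G/X]$ is nonzero, where $X\le Z(G)$, then $\varepsilon(\bar B)\le\varepsilon(B)$.*

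*Now suppose $B$ covers a block $b$ of $N\trianglelefteq G$.*

(b) *If $G=ND$, then $\varepsilon(B)\le\varepsilon(b)$. If also $N\ne G$, then $\ell(B)>\ell(b)$.*

(c) *If $G=ND$, then $Q(B)\le N$ and $Q(B)\cong Q(b)$.*

(d) *If $D\le N$, then $\ell(B)=\ell(b)$.*

Parts (c) and (d) are known; see [EL2, Proposition 2.5] and Linckelmann's argument in [EL, Lemma 3.1]. We include their proofs.

*Proof.* (a) Let $Y=O_p(X)$. Then $Y\le R$, we have $\iota(y)=y1_B$ for $y\in Y$, and $B$ is free over $kY$. Apply Lemma 1 and subtract $\ell(Q)$ from both sides, noting that $D/Y\cong Q\times R/Y$.

(b) The stabiliser of $b$ contains $N$ and a conjugate of $D$, so it is $G$. By (B3), $1_B\in kN$. Hence $1_B=1_b$. Since $G/N$ is abelian, $Q\le N$. Therefore $G=NR$ and $D\cap N=Q\times R_0$, where $R_0=R\cap N$.

The abelian group $G/N$ grades both centres in (W), because $1_B$ and $e_R$ lie in $kN$. The isomorphism in (W) preserves the grading. So $\iota(x)$ is a central unit lying in $xb$ for each $x\in R$. It follows that $\iota(R_0)\subseteq Z(b)$ and
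$$B=\bigoplus_{x\in R/R_0}b\,\iota(x)\;\cong\; b\otimes_{kR_0}kR. \tag{1}$$

Put $A=b\otimes_k kR$, and map $R_0\times R$ into $Z(A)$ by $(y,x)\mapsto\iota(y)\otimes x$. Let $Y=\{(y,y^{-1}):y\in R_0\}$. This group permutes the summands $b\otimes x$ of $A$ freely, so $A$ is free over $kY$. We have $\bar A\cong B$ by (1), and $(R_0\times R)/Y\cong R$. Lemma 1 gives
$$\ell(B)-\ell(R)\le\ell(b)-\ell(R_0).$$
Subtracting $\ell(Q)$ gives $\varepsilon(B)\le\varepsilon(b)$.

If $x\in R\setminus N$, then (1) shows that $J(b)^{\ell(b)}(\iota(x)-1_B)$ is nonzero and lies in $J(B)^{\ell(b)+1}$.

(c) We saw that $Q\le N$. Let $P=D\cap N=Q\times R_0$. The opening argument of (b), applied to $C_G(P)=C_N(P)D$, shows that $e_P$ is a block idempotent of $kC_N(P)$. So $(P,e_P)$ is a maximal Brauer pair for $b$. By (B4),
$$D\,N_N(P,e_P)=N_G(P,e_P)=C_G(P)\,T .$$
Thus $N_N(P,e_P)$ and $T$ induce the same automorphisms of $P$, and $Q(b)=[P,T]=Q$.

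(d) By (B1) we may assume that $b$ is $G$-stable. Then $I=J(b)B$ is an ideal with $I^n=J(b)^nB$ for all $n$. The module $B/I$ is semisimple over $kN$. It is therefore semisimple over $B$, since all $B$-modules are relatively $N$-projective. Hence $I=J(B)$.

As a $b$-$b$-bimodule, $B$ is a summand of $kG1_b=\bigoplus_{g\in G/N}bg$, and each $bg$ is indecomposable. By Krull–Schmidt, $B$ has a summand isomorphic to some $bg$, so $b$ acts faithfully on $B$. Thus $I^n=0$ if and only if $J(b)^n=0$. ∎

## 4. Quasisimple groups

From now on $p=2$. First note that
$$s(Q(B))\ne1. \tag{2}$$
Indeed, $T$ acts on $Q$ through a group of odd order, with no nontrivial fixed point. By coprime action it has none on $\Omega_1(Q)\Phi(Q)/\Phi(Q)$ either, and this group has order $2^{s(Q)}$.

Let $b$ be a block of a quasisimple group $L$ with abelian defect group $P$. By [EKKS, Theorem 6.1], one of the following holds. After each case we record the known facts that we need.

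**(i)** *$b$ is principal, $P\cong C_2^n$, and $L/Z(L)$ is $\mathrm{SL}_2(2^n)$, $J_1$ or ${}^2G_2(q)$.* The principal block of the simple group has Loewy length $2n+1$ [Al, LM1, LM2].

**(ii)** *$L=Co_3$ and $P\cong C_2^3$.* The inertial quotient has order 21, and $b$ is Morita equivalent to the principal block of $\mathrm{SL}_2(8)\rtimes C_3$ [KMN, Theorem 1.5 and Section 4].

**(iii)** *$b$ is covered by a nilpotent block of a group containing $L$ as a normal subgroup.* Then $b$ is Morita equivalent to its Brauer correspondent in $N_L(P)$ [Pu, Corollary 4.3].

**(iv)** *$P\cong P_0\times C_2^2$, and $b$ is Morita equivalent to $kP_0\otimes A$, where $A$ is a block with defect group $C_2^2$.* By [Er], either $\mathrm{LL}(A)=3$ or $A$ is Morita equivalent to the principal block of $kA_5$. In the latter case $\mathrm{LL}(A)=5$, and $Z(A)$ is spanned by $1$ and three elements of the socle of $A$, so $J(Z(A))^2=0$.

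**Proposition 3.** *In all cases, $0\le\varepsilon(b)\le s(Q(b))$.*

*Proof.* Write $P=Q\times R$ as in (B4).

In case (i), the focal subgroup theorem gives $Q=P$. Hence $R=1$, so $Z(L)$ has odd order and $b$ is isomorphic to the principal block of $L/Z(L)$. Thus $\varepsilon(b)=n=s(Q)$.

In case (ii), $Q=P$, and $\varepsilon(b)=3$ by Proposition 2(d) and case (i).

In case (iii), Proposition 2(d) applied to $P\trianglelefteq N_L(P)$ gives $\varepsilon(b)=0$.

In case (iv), $\varepsilon(b)$ is $0$ or $2$. Suppose it is $2$. By (2) it suffices to show that $s(Q)\geq1$, or equivalently that $s(R)\le s(P_0)+1$.

The map $z\mapsto\mathrm{Br}_P(z)e_P$ and the projection $P\to R$ give a left inverse of $\iota$,
$$\pi:\ kP_0\otimes Z(A)\cong Z(b)\longrightarrow Z(kC_L(P)e_P)\cong kP\longrightarrow kR .$$
Let $J=J(kR)$, and let $I$ be the ideal of elements of square zero in $Z(b)$. Since $\pi\iota=\mathrm{id}$, the ideal $\pi(I)$ contains every element of square zero in $kR$. Its image in $J/J^2$ therefore has dimension at least $s(R)$.

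On the other hand, $I$ is generated by the elements $t_i^{q_i/2}$ of $kP_0$ together with $J(Z(A))$. The former contribute at most $s(P_0)$ dimensions, since those with $q_i>2$ map into $J^2$. The latter has square zero, so it contributes at most one dimension. Indeed, two elements of $J$ that are independent modulo $J^2$ have nonzero product: in characteristic 2, the coefficients of the mixed quadratic monomials in the product are the $2\times2$ minors of their linear parts. Hence $s(R)\le s(P_0)+1$. ∎

## 5. Proof of the theorem

Steps 1 and 2 are a short form of the standard reduction; compare [EL, Section 3] and [ZZ, Section 2].

**Step 1: a minimal choice.** Among all pairs $(G,B)$ with the given Loewy length and isomorphism type of defect group, choose one with $|G:Z(G)O_2(G)|$ minimal. Every defect group contains $O_2(G)$. So this index is smaller for any proper subgroup containing $Z(G)$ and a defect group. Three consequences follow.

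* **(α)** Every block of a normal subgroup covered by $B$ is $G$-stable, by (B1).
* **(β)** No proper normal subgroup contains $DZ(G)$, by Proposition 2(d). Applied to $C_G(O_2(G))$, this gives $O_2(G)\le Z(G)$.
* **(γ)** If $N\trianglelefteq G$ and $D\cap N\le Z(G)$, then $N\le Z(G)$. Indeed, $D\cap NZ(G)=(D\cap N)O_2(G)$ is central, so $B$ covers a nilpotent block of $NZ(G)$. By (KP) and minimality, $NZ(G)=Z(G)$.

By (γ), the Fitting subgroup of $G$ is $Z(G)$.

**Step 2: the components.** Let $L_1,\dots,L_m$ be the components of $G$, where possibly $m=0$. Let $E=L_1\cdots L_m$, and let $b$ be the block of $E$ covered by $B$. The group $E$ is a central quotient of $\prod L_i$, so $b$ is the image of a block $b_1\otimes\cdots\otimes b_m$. By (B1), $b_i$ has defect group $D\cap L_i$.

Let $N$ be the product of those $L_i$ for which $D\cap L_i\le Z(L_i)$. Since $G$ stabilises $b$, it permutes the $b_i$, so $N\trianglelefteq G$. By (B1) and (B2), $D\cap N\le Z(N)\le Z(G)$. By (γ) the perfect group $N$ is central, so it is trivial.

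Thus every element of $D$ centralises a noncentral subgroup of each $L_i$. Distinct components commute, so $D$ normalises each $L_i$. By (β), each $L_i$ is normal in $G$.

The generalised Fitting subgroup $EZ(G)$ contains its own centraliser, so $G/EZ(G)$ embeds in $\prod\mathrm{Out}(L_i)$. These outer automorphism groups are solvable by Schreier's conjecture, a consequence of the classification. Hence $G/E$ is solvable.

**Step 3: descent to the components.** Take a subnormal series from $G$ down to $E$ with factors of prime order. Starting from $B$, choose at each stage a block covered by the previous one. Since $b$ is $G$-stable, the last block is $b$.

At each stage, either the defect group lies in the next subgroup and Proposition 2(d) applies, or the index is 2, the defect drops by one, and Proposition 2(b) applies. Hence
$$\varepsilon(B)\le\varepsilon(b),\qquad \ell(B)-d(B)\ge\ell(b)-d(b). \tag{3}$$

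The subgroup $O_2(E)$ is central, and $E/O_2(E)$ is a quotient of $\prod L_i/O_2(L_i)$ by a central subgroup of odd order. By (B2), the image $\bar b$ of $b$ in $k[E/O_2(E)]$ is isomorphic to a tensor product of blocks of quasisimple groups, and the two have isomorphic defect groups. The excess is additive on tensor products, so Propositions 2(a) and 3 give
$$0\le\varepsilon(\bar b)\le\varepsilon(b)\le\sum_i\varepsilon(b_i)\le\sum_i s(Q(b_i)). \tag{4}$$

In particular $\ell(b)\ge\ell(D\cap E)\ge d(b)$, because $2^a-1\ge a$. By (3), $\ell(B)\ge d(B)$. This is the lower bound.

**Step 4: the upper bounds.** We show that $\prod_i Q(b_i)$ is isomorphic to a direct factor of $D$.

Put $H_i=L_iD$. By (α) and (B3), $B_i=kH_i1_{b_i}$ is a block. Since $1_{b_i}1_B=1_B$, we have $\mathrm{Br}_D(1_{b_i})\ne0$, so $D$ lies in a defect group $D^*$ of $B_i$. Both $D^*\cap L_i$ and $D\cap L_i$ are defect groups of $b_i$. Hence $D^*=D(D^*\cap L_i)=D$.

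Applying (B4) and Proposition 2(c) to $B_i$, we get
$$D=Q_i\times R_i,\qquad Q_i\le L_i,\qquad Q_i\cong Q(b_i).$$
For $j\ne i$, the group $Q_j\le D\cap L_j$ is central in $H_i$, so it lies in $R_i$. The projections $D\to Q_i$ therefore give a left inverse to the multiplication map $\prod Q_i\to D$. This proves the claim.

Together with (3) and (4), the claim gives
$$\varepsilon(B)\le\sum_i s(Q(b_i))\le s(D).$$
If $s(D)=1$, then every term of the sum is zero by (2), so $\varepsilon(B)\le0$. This proves $(*)$, and hence the theorem. ∎
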